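\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.\ }}{\hfill$\blacksquare$\medskip}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Exp}{\mathrm{Exp}^{\mathtt{G}}}

\begin{document}

\title{Dilations and chaos decomposition on Gamma space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Fock type decomposition of Gamma space due to
Kondratiev, da Silva, Streit and Us, see \cite{KSSU98}. We use the known fact
that the generating function of the Laguerre polynomials is the density of a
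dilation of Gamma noise. Its integral against a monomial is therefore a
polynomial in the dilation parameter. Orthogonality, the norms and the
explicit scalar product are all read off from the coefficients of this
polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the $L^{2}$ space of Gamma noise. Our aim is to derive its
chaos decomposition from a single identity, starting from nothing but the
Laplace transform of the measure.

The decomposition was found in \cite[Subsection 4.2]{KSSU98}. There the
product of two generating functions is integrated, the result is
differentiated $n$ times by Fa\`{a} di Bruno's formula, and a count of the set
partitions of each type carries the answer over to general kernels.
Completeness is stated without a separate argument. Kondratiev and Lytvynov
\cite{KL00} gave a proof by the spectral theory of Jacobi fields, see also
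\cite{L03a}. In \cite{L03b} the result is derived from a decomposition valid
for general L\'{e}vy processes. One may also approximate by step functions and
appeal to the classical Laguerre polynomials; for this kind of factorization
see \cite{FJRW21}.

Let us state the result. The Gamma measure $\mu$ with intensity $\sigma$ is a
probability measure on the dual $\D'$ of $\D=C_{0}^{\infty}(\mathbb{R}^{d})$.
The generalized Laguerre kernels $L_{n}$ are the Taylor coefficients of
\[
e(\varphi;\omega)=\exp\left(\Big\la\omega,\frac{\varphi}{\varphi-1}\Big\ra
-\la\sigma,\log(1-\varphi)\ra\right)
=\sum_{n=0}^{\infty}\frac{1}{n!}\la L_{n}(\omega),\varphi^{\otimes n}\ra .
\]
The theorem says that they are orthogonal and give a unitary isomorphism
\[
L^{2}(\mu)\simeq\bigoplus_{n=0}^{\infty}\Exp_{n}L^{2}(\sigma),
\]
where the scalar product of the $n$-th space is an explicit sum over the
partitions of $\{1,\ldots,n\}$. Section \ref{s2} contains the definitions and
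the two estimates we need.

The proof is given in Section \ref{s3}. We integrate the generating function
against a monomial instead of a second generating function. Since
$e(t\varphi;\cdot)\mu$ is the law of $(1-t\varphi)\omega$, no calculation is
needed to see that
\[
\int_{\D'}e(t\varphi;\omega)\la\omega^{\otimes m},g\ra\,d\mu(\omega)
=\int g(x)\prod_{i=1}^{m}\bigl(1-t\varphi(x_{i})\bigr)\,dM_{m}(x),
\]
where $M_{m}$ is the $m$-th moment measure of $\mu$. The right hand side has
no powers of $t$ beyond $t^{m}$, and this is orthogonality. The coefficient of
$t^{m}$ shows that the scalar product is that of $L^{2}(M_{m})$. The
coefficient of $t$ expresses $M_{m+1}$ through $M_{m}$, and this gives the sum
over partitions. Thus Fa\`{a} di Bruno's formula, the count of partitions and
the double series all drop out. Nor do we use spectral theory, the compound
Poisson representation, the density of polynomials or the one-dimensional
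theorem. The measure $\sigma$ may have atoms.

Several ingredients are known, and we reprove those we use. The density of a
dilation (Lemma \ref{dil}) is a case of the quasi-invariance theorem of
Tsilevich, Vershik and Yor \cite[Theorem 3]{TVY00}. For constant $\varphi$ its
expansion in Laguerre polynomials appears in \cite{BHM08}, and in one
dimension the identity above is a generating form of Rodrigues' formula, cf.\
\cite[Subsection 4.2]{GR05}. On Poisson space the normalized exponential is
already used as a density in \cite[Subsection 2.5]{KSSU98}; see also
\cite{T10} for a non-combinatorial construction of the Poisson isomorphism.
The recursion for $M_{m}$ is the urn scheme of Blackwell and MacQueen
\cite{BM73}, which also underlies the chaos expansion of the
Dirichlet--Ferguson process in \cite{LP26}. We solve it by the usual insertion
of one point, as in \cite[Remark 1]{KL00}. The completeness argument is the
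standard one from Gaussian analysis. What we believe to be new is the
derivation of the orthogonality relation, explicit scalar product included,
from the one identity above.

\section{Gamma space\label{s2}}

In what follows $X=\mathbb{R}^{d}$ and $\sigma$ is any positive Radon measure
on $X$. We write $C_{0}(X^{n})$ for the continuous functions with compact
support and $\D^{\widehat{\otimes}n}$ for the smooth symmetric ones among
them; for $n=0$ these are the constants. The $\sigma$-algebra
$\mathcal{B}(\D')$ is generated by the maps $\omega\mapsto\la\omega,\varphi\ra$,
$\varphi\in\D$. All functions are real, and the complex form of the results
follows by complexification.

We shall use two textbook uniqueness principles.

\begin{enumerate}
\item[(A)] \emph{Let $\delta>0$. Two finite measures on $\D'$ coincide if
their Laplace transforms are finite and equal at all $\psi\in\D$ with
$|\psi|\leq\delta$.} Indeed, for any $\psi\in\D$ the two distributions of
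$\la\cdot,\psi\ra$ have the same moment generating function near zero, so they
agree. Hence the characteristic functionals agree.

\item[(B)] \emph{A signed Radon measure on $X^{n}$ is determined by its values
on $\varphi_{1}\otimes\cdots\otimes\varphi_{n}$, $\varphi_{i}\in\D$, and a
symmetric one by its values on $\varphi^{\otimes n}$, $\varphi\in\D$.} This
follows from Weierstrass' theorem and polarization.
\end{enumerate}

\subsection{The Gamma measure and its properties}

\begin{definition}
The \textbf{Gamma measure} with intensity $\sigma$ is the probability measure
$\mu$ on $(\D',\mathcal{B}(\D'))$ such that
\begin{equation}
l(\varphi):=\int_{\D'}e^{\la\omega,\varphi\ra}d\mu(\omega)
=\exp\bigl(-\la\sigma,\log(1-\varphi)\ra\bigr),\quad\varphi\in\D,\ \varphi<1.
\label{lap}
\end{equation}
Integration with respect to $\mu$ is denoted by $\E$.
\end{definition}

\begin{lemma}
\label{pos}Almost every $\omega$ is a positive Radon measure, and
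$\E\,e^{c\omega(K)}<\infty$ for all compact $K\subset X$ and $0<c<1$.
\end{lemma}

\begin{proof}
If $\varphi\geq0$, then $l(-t\varphi)\leq1$ for all $t>0$, which forces
$\la\omega,\varphi\ra\geq0$ almost surely. Let $\varphi$ run through a
countable dense set of non-negative test functions. Then almost every $\omega$
is a positive distribution, hence a Radon measure. If $\chi\in\D$ and
$1_{K}\leq\chi\leq1$, then $\E\,e^{c\omega(K)}\leq l(c\chi)<\infty$.
\end{proof}

From now on $\omega$ is such a measure. By the lemma the \textbf{monomials}
$\la\omega^{\otimes m},g\ra$, $g\in C_{0}(X^{m})$, belong to $L^{2}(\mu)$.
They do not change when $g$ is symmetrized. The \textbf{moment measures}
$M_{m}$ are the symmetric positive Radon measures on $X^{m}$ given by
\[
\int g\,dM_{m}:=\E\la\omega^{\otimes m},g\ra,\quad g\in C_{0}(X^{m}).
\]

\subsection{Generalized Laguerre polynomials}

For $\varphi\in\D$ with $|\varphi|<1$ put $\alpha(\varphi)=\varphi/(\varphi-1)$
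and
\begin{equation}
e(\varphi;\omega):=l(\varphi)\,e^{\la\omega,\alpha(\varphi)\ra}
=\exp\left(\sum_{k=1}^{\infty}\Big\la\frac{\sigma}{k}-\omega,\varphi^{k}\Big\ra\right).
\label{exp}
\end{equation}
As in \cite{KSSU98}, the \textbf{generalized Laguerre kernels} $L_{n}(\omega)$
are the symmetric distributions on $X^{n}$ for which
\begin{equation}
e(\varphi;\omega)=\sum_{n=0}^{\infty}\frac{1}{n!}
\la L_{n}(\omega),\varphi^{\otimes n}\ra .
\label{gen}
\end{equation}
The functions $\la L_{n},f\ra$ are the \textbf{generalized Laguerre
polynomials}. Of their coefficients we need only the leading one.

\begin{lemma}
\label{lag}
\begin{enumerate}
\item $L_{n}(\omega)$ is a signed Radon measure. For compact $K$ its total
variation on $K^{n}$ is at most $c_{n}(1+\sigma(K)+\omega(K))^{n}$, with a
constant $c_{n}$.

\item For $f\in\D^{\widehat{\otimes}n}$ the difference
$\la L_{n}(\omega),f\ra-(-1)^{n}\la\omega^{\otimes n},f\ra$ is a sum of
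monomials of degree less than $n$.

\item If $|\varphi|\leq1/4$, then (\ref{gen}) converges in $L^{2}(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When the exponential in (\ref{exp}) is multiplied out, the terms of order $n$
in $\varphi$ are
\[
\frac{1}{r!}\prod_{j=1}^{r}\Big\la\frac{\sigma}{k_{j}}-\omega,\varphi^{k_{j}}\Big\ra,
\qquad k_{1}+\cdots+k_{r}=n,\quad k_{j}\geq1.
\]
The product is the integral of $\varphi^{\otimes n}$ with respect to
$\bigotimes_{j}(\sigma/k_{j}-\omega)$, placed on a diagonal of $X^{n}$ by
repeating the $j$-th variable $k_{j}$ times. So $L_{n}(\omega)$ is a
symmetrized finite linear combination of such measures, which gives 1. Each of
them has degree at most $r$ in $\omega$, and the only term with $r=n$
contributes $(\sigma-\omega)^{\otimes n}$ to $L_{n}(\omega)$. This gives 2.

If $|\varphi|\leq1/4$ and $K=\operatorname{supp}\varphi$, the absolute values
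of the terms of all orders add up to at most
$\exp\bigl((\sigma(K)+\omega(K))/3\bigr)$. This function is in $L^{2}(\mu)$ by
Lemma \ref{pos}, and 3 follows by dominated convergence.
\end{proof}

\subsection{The Fock type space}

Let $\I=\{I_{1},\ldots,I_{r}\}$ be a partition of $\{1,\ldots,n\}$ into
$|\I|=r$ blocks. For a function $h$ on $X^{n}$ let
$h_{\I}(y_{1},\ldots,y_{r})$ be the result of putting $x_{i}=y_{j}$ for
$i\in I_{j}$. For $f,g\in\D^{\widehat{\otimes}n}$ set
\begin{equation}
(f,g)_{n}:=\sum_{\I}w(\I)\int f_{\I}\,g_{\I}\,d\sigma^{\otimes|\I|},
\qquad w(\I):=\prod_{I\in\I}(|I|-1)!,
\label{sp}
\end{equation}
where $\I$ runs through all partitions. This is the scalar product of
\cite{KSSU98}, written with one integration variable for each block, cf.\
\cite[Section 1]{KL00}.

Let $\Exp_{n}L^{2}(\sigma)$ be the completion of $\D^{\widehat{\otimes}n}$,
modulo null vectors, with respect to (\ref{sp}). The space
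$\Exp L^{2}(\sigma)$ consists of the sequences $(f^{(n)})_{n=0}^{\infty}$,
$f^{(n)}\in\Exp_{n}L^{2}(\sigma)$, with finite squared norm
$\sum_{n}n!\,(f^{(n)},f^{(n)})_{n}$.

\section{Chaos decomposition\label{s3}}

\subsection{Dilations of Gamma noise}

\begin{lemma}
\label{dil}Let $\varphi\in\D$, $|\varphi|\leq1/4$. The image of $\mu$ under
$\omega\mapsto(1-\varphi)\omega$ is $e(\varphi;\cdot)\mu$.
\end{lemma}

\begin{proof}
Let $\psi\in\D$, $|\psi|\leq1/2$. Then $\psi+\alpha(\varphi)<1$ and
\[
(1-\varphi)\bigl(1-\psi-\alpha(\varphi)\bigr)=1-(1-\varphi)\psi .
\]
Hence (\ref{lap}) gives
\[
\E\bigl[e(\varphi;\omega)e^{\la\omega,\psi\ra}\bigr]
=l(\varphi)\,l\bigl(\psi+\alpha(\varphi)\bigr)
=l\bigl((1-\varphi)\psi\bigr)=\E\,e^{\la(1-\varphi)\omega,\psi\ra},
\]
and (A) applies.
\end{proof}

Let $\varphi\in\D$ and $g\in C_{0}(X^{m})$ be arbitrary. Replacing $\omega$ by
$(1-t\varphi)\omega$ in $\la\omega^{\otimes m},g\ra$ multiplies $g$ by
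$(1-t\varphi)^{\otimes m}$. So Lemma \ref{dil} and part 3 of Lemma \ref{lag}
give, for all small real $t$,
\begin{equation}
\sum_{n=0}^{\infty}\frac{t^{n}}{n!}\,
\E\bigl[\la L_{n},\varphi^{\otimes n}\ra\la\omega^{\otimes m},g\ra\bigr]
=\int g(x)\prod_{i=1}^{m}\bigl(1-t\varphi(x_{i})\bigr)\,dM_{m}(x).
\label{key}
\end{equation}

\subsection{The Fock type isomorphism of Gamma space}

First we compare the coefficients of $t^{n}$, $n\geq m$, in (\ref{key}). For
symmetric $g$ and $f=\varphi^{\otimes n}$ they give
\begin{equation}
\E\bigl[\la L_{n},f\ra\la\omega^{\otimes m},g\ra\bigr]=
\begin{cases}
0, & m<n,\\
(-1)^{n}\,n!\int fg\,dM_{n}, & m=n.
\end{cases}
\label{top}
\end{equation}
As functions of $f$ both sides are symmetric Radon measures, the left one by
part 1 of Lemma \ref{lag} and Lemma \ref{pos}. By (B), (\ref{top}) holds for
all $f\in\D^{\widehat{\otimes}n}$. If $g\in\D^{\widehat{\otimes}m}$ and
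$m\leq n$, it follows that only the leading term
$(-1)^{m}\la\omega^{\otimes m},g\ra$ of $\la L_{m},g\ra$ can contribute to the
scalar product with $\la L_{n},f\ra$. Thus
\begin{equation}
\E\bigl[\la L_{n},f\ra\la L_{m},g\ra\bigr]=\delta_{nm}\,n!\int fg\,dM_{n},
\label{orth}
\end{equation}
and by symmetry the same holds for $m>n$.

Next we compare the coefficients of $t$ in (\ref{key}). Since
$L_{1}(\omega)=\sigma-\omega$, they give
\[
\la\sigma,\varphi\ra\int g\,dM_{m}-\int g\otimes\varphi\,dM_{m+1}
=-\int g(x)\sum_{i=1}^{m}\varphi(x_{i})\,dM_{m}(x).
\]
In other words, for $h=g\otimes\varphi$, and so by (B) for every
$h\in C_{0}(X^{m+1})$,
\begin{equation}
\int h\,dM_{m+1}=\int\left(\int_{X}h(x,y)\,d\sigma(y)
+\sum_{i=1}^{m}h(x,x_{i})\right)dM_{m}(x).
\label{urn}
\end{equation}
Starting from $M_{1}=\sigma$, which is the case $m=0$, induction yields
\begin{equation}
\int h\,dM_{m}=\sum_{\I}w(\I)\int h_{\I}\,d\sigma^{\otimes|\I|},
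\quad h\in C_{0}(X^{m}).
\label{mom}
\end{equation}
Indeed, insert (\ref{mom}) in the right hand side of (\ref{urn}) and fix a
partition $\I$ of $\{1,\ldots,m\}$. The integral over $y$ adds the block
$\{m+1\}$ and leaves the weight unchanged. The term $h(x,x_{i})$ puts $m+1$
into the block of $i$. A block of size $k$ receives $k$ such terms, so its
factor $(k-1)!$ becomes $k!$. Every partition of $\{1,\ldots,m+1\}$ comes from
exactly one $\I$, and (\ref{mom}) follows for $m+1$.

By (\ref{mom}) the integral in (\ref{orth}) equals $(f,g)_{n}$. This proves
the orthogonality relation \cite[Proposition 4.6]{KSSU98}.

\begin{proposition}
\label{prop}For all $f\in\D^{\widehat{\otimes}n}$ and
$g\in\D^{\widehat{\otimes}m}$,
\[
\int_{\D'}\la L_{n}(\omega),f\ra\la L_{m}(\omega),g\ra\,d\mu(\omega)
=\delta_{nm}\,n!\,(f,g)_{n},
\]
with the scalar product (\ref{sp}).
\end{proposition}

In particular $f\mapsto\la L_{n},f\ra\in L^{2}(\mu)$ extends by continuity to
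$\Exp_{n}L^{2}(\sigma)$, and the proposition remains true for the extension.

\begin{theorem}
\label{main}The map
\[
\Exp L^{2}(\sigma)\ni(f^{(n)})_{n=0}^{\infty}\longmapsto
F=\sum_{n=0}^{\infty}\la L_{n},f^{(n)}\ra\in L^{2}(\mu)
\]
is a unitary isomorphism. That is, each $F\in L^{2}(\mu)$ has exactly one
expansion of this form, and
\[
\|F\|_{L^{2}(\mu)}^{2}=\sum_{n=0}^{\infty}n!\,(f^{(n)},f^{(n)})_{n}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop} the map is an isometry, so its range is closed. Let
$F$ be orthogonal to the range. By part 3 of Lemma \ref{lag},
$\E[F\,e(\varphi;\cdot)]=0$ whenever $|\varphi|\leq1/4$. Given $\psi\in\D$
with $|\psi|\leq1/5$, take $\varphi=\alpha(\psi)$. Then $|\varphi|\leq1/4$ and
$\alpha(\varphi)=\psi$, so $\E[F\,e^{\la\omega,\psi\ra}]=0$. By (A) the
measures $F^{+}\mu$ and $F^{-}\mu$ coincide, that is, $F=0$.
\end{proof}

\begin{remark}
By (\ref{mom}) and the density of test functions, $\Exp_{n}L^{2}(\sigma)$ is
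the space of symmetric functions in $L^{2}(X^{n},M_{n})$. For non-atomic
$\sigma$ the departure from the usual Fock space is thus the mass that
$\omega^{\otimes n}$ puts, on average, on the diagonals.
\end{remark}

\begin{remark}
Let $\sigma=a\varepsilon_{0}$, where $a>0$ and $\varepsilon_{0}$ is the Dirac
measure at the origin. Then $\omega=s\varepsilon_{0}$, where $s$ has the Gamma
distribution with parameter $a$. For $\varphi(0)=1$ the function
$\la L_{n},\varphi^{\otimes n}\ra/n!$ is the classical Laguerre polynomial
$L_{n}^{(a-1)}(s)$, and by (\ref{urn}) the mass of $M_{n}$ is
$a(a+1)\cdots(a+n-1)$. So the orthogonality, norms and completeness of the
classical polynomials are a special case of Theorem \ref{main}.
\end{remark}

\end{document}
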